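\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}(3,\mathbb{C})}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mean convex structures on nilmanifolds]
{Mean convex closed $\mathrm{SL}(3,\mathbb{C})$-structures on nilmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, checkable by hand, of Fino and Salvatore's
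classification of the nilmanifolds with an invariant mean convex closed
$\SL$-structure. Non-existence follows from the Cauchy--Schwarz inequality,
applied to a closed $1$-form and to a central vector. Existence on the other
$28$ Lie algebras follows from a single formula. The same tools yield their
classification of mean convex half-flat nilmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A real $3$-form $\rho$ on an oriented $6$-manifold is \emph{definite}, or an
\emph{$\SL$-structure}, if at each point it is linearly equivalent to
$\re(dz_1\wedge dz_2\wedge dz_3)$. It then determines an almost complex
structure $J$ and a $(3,0)$-form $\Psi=\rho+i\hat\rho$ (see \cite{Hitchin}).
The structure is \emph{closed} if $d\rho=0$. In that case
$d\hat\rho=-i\,d\Psi$ is real and of type $(3,1)+(2,2)$, hence of type $(2,2)$.
In his work on $\mathrm G_2$-manifolds with boundary, Donaldson
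\cite{Donaldson} calls $\rho$ \emph{mean convex} if this $(2,2)$-form is
semi-positive and nowhere zero.

A nilmanifold is a compact quotient $\Gamma\backslash G$ of a simply connected
nilpotent Lie group by a lattice. Its invariant forms are the forms on the Lie
algebra $\g$ of $G$. In dimension $6$, $\g$ is isomorphic to exactly one of the
algebras $\g_1,\dots,\g_{34}$ of Table \ref{list} (see \cite{Magnin}; the
numbering is that of \cite{FS}). Our purpose is to give a simpler proof of the
following theorem.

\begin{theoremA}[Fino--Salvatore \cite{FS}]
A $6$-dimensional nilmanifold with Lie algebra $\g_k$ carries an invariant mean
convex closed $\SL$-structure if and only if $k\notin\{1,2,4,9,12,34\}$.
\end{theoremA}

The proof in \cite{FS} starts from the general closed $3$-form on each of the
five non-abelian exceptions. It computes Hitchin's quartic invariant, then $J$,
then the Hermitian matrix of $d\hat\rho$, and shows that the resulting
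inequalities have no solution. Existence is proved by $28$ separate examples.

Here none of these quantities is computed for a general form. Instead we prove
two facts about mean convex structures on any nilpotent $\g$:
\begin{itemize}
\item if $\alpha$ is a closed $1$-form and $\alpha\wedge dJ\alpha=0$, then
$J\alpha$ is closed;
\item if $Z$ is central and $[JZ,\g]\subseteq\R Z$, then $JZ$ is central.
\end{itemize}
Together with a few exact $3$-forms, they exclude the five algebras. For
existence we write $\Psi$ as a product of three $1$-forms, so that definiteness
and $J$ can be read off. Three such products cover all $28$ cases.

A pair $(\omega,\rho)$, with $\omega$ a positive $(1,1)$-form and
$\rho\wedge\hat\rho=\frac23\omega^3$, is a \emph{half-flat} structure if $\rho$
and $\omega^2$ are closed. It is called mean convex if $\rho$ is. With little
extra work we recover a second result of \cite{FS}.

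\begin{theoremB}[Fino--Salvatore \cite{FS}]
A $6$-dimensional nilmanifold with Lie algebra $\g_k$ carries an invariant mean
convex half-flat structure if and only if
\[
k\in\{6,7,8,10,13,15,16,22,24,25,28,29,30,31,32,33\}.
\]
\end{theoremB}

The only classification used for Theorem A is the list of the $34$ algebras.
For Theorem B we also use, as \cite{FS} does, Conti's list of the algebras with
no half-flat structure \cite{Conti}. The results of \cite{FS} on tamed
structures on solvmanifolds are independent of these and are not treated here.

Several ideas below have earlier sources. The fact that a zero diagonal entry
of a semi-definite matrix forces a zero row is used in coordinates in
\cite{FS}; Lemma \ref{CS} is its intrinsic form. From Conti \cite{Conti} we
take the use of exact $3$-forms to locate $Je^1$, the obstruction
$\alpha\wedge J\alpha\wedge\omega^2\neq0$, and the coherent splittings
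\eqref{split}. The formula \eqref{dPsi} is a Lie algebra analogue of
Donaldson's computation on the product of a surface and a $4$-torus
\cite[Section 2.3]{Donaldson}. The position of $J$ relative to a nilpotent
filtration is studied by Chiossi and Swann \cite{ChiossiSwann}, and contraction
with central vectors is used for exact structures by Freibert and Salamon
\cite{FreibertSalamon}.

Section \ref{prelim} collects the linear algebra, and Section \ref{two} proves
the two facts above. Theorems A and B are proved in Sections \ref{A} and
\ref{B}. The list of algebras is in the Appendix.

\section{Preliminaries on definite and semi-positive forms}\label{prelim}

Let $\rho=\re\Psi$ be a definite form on a real $6$-dimensional vector space.
Angle brackets denote real spans. For a real $1$-form $\alpha$ we put
$J\alpha=\alpha\circ J$, so that the $(1,0)$-forms are the forms
$\alpha-iJ\alpha$. For $X\ne0$, the form $\iota_X\Psi$ is a product of two
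independent $(1,0)$-forms, and $\iota_{JX}\Psi=i\,\iota_X\Psi$. The first lemma
is standard (compare \cite[Section 2.1]{Donaldson}).

\begin{lemma}\label{planes}
Let $X,Y$ be independent vectors and $\alpha,\beta$ independent real $1$-forms.
Then
\begin{itemize}
\item[(i)] $\rho(X,Y,\cdot)=0$ if and only if $\spn{X,Y}$ is $J$-invariant;
\item[(ii)] $\alpha\wedge\beta\wedge\rho=0$ if and only if
$\spn{\alpha,\beta}$ is $J$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $(1,0)$-form $\Psi(X,Y,\cdot)$ vanishes exactly when its real part
does. It also vanishes exactly when $X,Y$ are dependent over $\CC$.

(ii) Put $\varphi=\alpha\wedge\beta$. The two summands in
$2\varphi\wedge\rho=\varphi^{0,2}\wedge\Psi+\varphi^{2,0}\wedge\overline\Psi$
have different types, and multiplication by $\Psi$ is injective on
$(0,2)$-forms. So $\varphi\wedge\rho=0$ if and only if $\varphi$ has type
$(1,1)$, that is, $J\alpha\wedge J\beta=\alpha\wedge\beta$. This says that the
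plane is $J$-invariant.
\end{proof}

A real $(2,2)$-form $\gamma$ defines a Hermitian form $h$ on $(1,0)$-forms by
\[
i\,\gamma\wedge\theta\wedge\overline{\eta}=h(\theta,\eta)\,\mathrm{vol},
\]
where $\mathrm{vol}$ is a volume form for the complex orientation. By
definition, $\gamma$ is \emph{semi-positive} if $h$ is positive semi-definite.
The condition is the same for $J$ and $-J$. Replacing $\Psi$ by
$-\overline\Psi$ therefore reverses the orientation and preserves mean
convexity, so we need not keep track of orientations.

\begin{lemma}\label{CS}
Let $\gamma$ be a semi-positive $(2,2)$-form.
\begin{itemize}
\item[(i)] If $\theta$ has type $(1,0)$ and
$\gamma\wedge\theta\wedge\overline\theta=0$, then $\gamma\wedge\theta=0$.
\item[(ii)] If $\iota_{JX}\iota_X\gamma=0$, then
$\iota_X\gamma=\iota_{JX}\gamma=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $h(\theta,\cdot)=0$. Thus the
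$(3,2)$-form $\gamma\wedge\theta$ has zero product with every $(0,1)$-form, and
so it vanishes.

(ii) Let $X\neq0$, and let $\theta^1,\theta^2$ be independent $(1,0)$-forms
vanishing on $X$ and $JX$. The $6$-forms
$\gamma\wedge\theta^j\wedge\overline{\theta^j}$ are annihilated by
$\iota_{JX}\iota_X$, so they are zero. By (i), the real form $\gamma$ is
divisible by each of $\theta^1,\theta^2,\overline{\theta^1},
\overline{\theta^2}$. Hence it is a multiple of their product.
\end{proof}

\section{Mean convexity, closed $1$-forms and central vectors}\label{two}

In this section $\rho$ is a mean convex closed $\SL$-structure on a nilpotent
Lie algebra $\g$. We put $\gamma=d\hat\rho$, so that $d\Psi=i\gamma$. Since
$\g$ is unimodular, every exact $6$-form is zero.

\begin{proposition}\label{closed}
If $\alpha\in\g^*$ is closed and $\alpha\wedge dJ\alpha=0$, then $J\alpha$ is
closed.
\end{proposition}

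\begin{proof}
Put $\theta=\alpha-iJ\alpha$. The form
$\theta\wedge\overline\theta=2i\,\alpha\wedge J\alpha$ is closed, so
$\gamma\wedge\theta\wedge\overline\theta$ is exact and hence zero. By Lemma
\ref{CS}(i), $\gamma\wedge\theta=0$. Differentiating $\theta\wedge\Psi=0$ now
gives $d\theta\wedge\Psi=0$, and therefore $dJ\alpha\wedge\rho=0$.

Suppose that $dJ\alpha\neq0$. By hypothesis $dJ\alpha=\alpha\wedge\beta$ for
some $\beta$, and Lemma \ref{planes}(ii) gives
$dJ\alpha=c\,\alpha\wedge J\alpha$ with $c\ne0$. Then $\spn{\alpha,J\alpha}$ is
dual to a non-abelian $2$-dimensional quotient of $\g$. This contradicts
nilpotency.
\end{proof}

\begin{proposition}\label{central}
If $Z\neq0$ is central and $[JZ,\g]\subseteq\R Z$, then $JZ$ is central and
$\Omega=\iota_Z\Psi$ is closed.
\end{proposition}

\begin{proof}
The plane $\spn{Z,JZ}$ is an ideal. The form $\Omega$ is pulled back from the
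quotient by this ideal, and hence so is $d\Omega$. Cartan's formula gives
$0=\mathcal L_Z\Psi=d\Omega+i\,\iota_Z\gamma$, whence
$\iota_{JZ}\iota_Z\gamma=0$. By Lemma \ref{CS}(ii),
$\iota_Z\gamma=\iota_{JZ}\gamma=0$. In particular $d\Omega=0$.

Write $[JZ,X]=\beta(X)Z$ with $\beta\in\g^*$. Then
\[
-\beta\wedge\Omega=\mathcal L_{JZ}\Psi=i\,d\Omega+i\,\iota_{JZ}\gamma=0 .
\]
So the real form $\beta$ has type $(1,0)$, and it must vanish.
\end{proof}

\section{Proof of Theorem A}\label{A}

Let $(e^j)$ be the coframe of Table \ref{list} and $(e_j)$ its dual basis. We
write $e^{ij\cdots}=e^i\wedge e^j\wedge\cdots$ and
$V_j=\spn{e^1,\dots,e^j}$.

\subsection{Non-existence}
On the abelian algebra $\g_{34}$ we always have $d\hat\rho=0$. Suppose that
$\rho$ is a mean convex closed structure on $\g=\g_k$, with
$k\in\{1,2,4,9,12\}$, and set
\[
\K=\{\varphi\in\Lambda^3\g^*:\varphi\wedge\rho=0\}.
\]
A monomial belongs to $\K$ exactly when the complementary monomial has
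coefficient zero in $\rho$. Every exact form belongs to $\K$, since
$d\sigma\wedge\rho=d(\sigma\wedge\rho)=0$. The following identities are all
that we need. Each is immediate from the structure equations.
\[
\renewcommand\arraystretch{1.35}
\begin{array}{c|ccc|l}
 & e^{123} & e^{124} & e^{134} & \text{further exact forms}\\ \hline
\g_1,\g_2 & de^{24} & de^{25} & \frac12 d(e^{35}-e^{16})
   & e^{234}=-de^{26}\\
\g_9 & -de^{34} & de^{25} & de^{35}
   & 2e^{234}=d(e^{45}-e^{26})\\
\g_4 & de^{24} & de^{25} & d(e^{35}-e^{26})
   & e^{126}+2e^{234}=d(e^{36}-e^{45})\\
\g_{12} & -de^{34} & de^{25} & de^{35}
   & e^{125}=de^{26},\quad e^{135}+e^{234}=de^{36},\\
 & & & & e^{126}+e^{145}=de^{46}
\end{array}
\]
In particular, all five algebras satisfy
\begin{equation}\label{H}
e_6\text{ is central},\qquad de^1=0,\qquad e^1\wedge dV_4=0,\qquad
e^{123},e^{124},e^{134}\text{ are exact}.
\end{equation}
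They also satisfy $[e_5,\g]=\R e_6$, because $e^5$ occurs in $de^6$ and in no
other $de^j$.

\begin{lemma}\label{common}
Let $\rho$ be a mean convex closed structure on a nilpotent Lie algebra
satisfying \eqref{H}.
\begin{itemize}
\item[(i)] The form $\rho(e_5,e_6,\cdot)$ is a multiple of $e^1$, and $Je^1$ is
a closed element of $V_4$.
\item[(ii)] If $[e_5,\g]=\R e_6$, then $e^{234}\notin\K$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients of $e^{456},e^{356},e^{256}$ in $\rho$ vanish, so
$\rho(e_5,e_6,\cdot)=te^1$ for some $t\in\R$. Moreover, $t=0$ exactly when
$e^{234}\in\K$.

(i) If $t\neq0$, the equality $\Psi(e_5,e_6,\cdot)=t(e^1-iJe^1)$ shows that
$Je^1$ vanishes on $e_5$ and $e_6$. If $t=0$, then $\spn{e_5,e_6}$ is
$J$-invariant by Lemma \ref{planes}(i), and so is its annihilator $V_4$. Either
way $Je^1\in V_4$, and Proposition \ref{closed} applies.

(ii) If $t=0$, then $Je_6=ae_5+be_6$ with $a\ne0$. Thus $[Je_6,\g]=\R e_6$,
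contrary to Proposition \ref{central}.
\end{proof}

Lemma \ref{common}(ii) rules out $\g_1$, $\g_2$ and $\g_9$, on which $e^{234}$
is exact.

On $\g_4$ the closed $1$-forms are the elements of $V_2$, so $V_2$ is
$J$-invariant by Lemma \ref{common}(i). Lemma \ref{planes}(ii) gives
$e^{126}\in\K$. Hence $e^{234}\in\K$, again a contradiction.

On $\g_{12}$, Lemma \ref{common}(i) gives $Je^1=ae^1+be^2+ce^3$. By Lemma
\ref{planes}(ii),
\begin{equation}\label{c}
b\,e^{125}+c\,e^{135}=e^1\wedge Je^1\wedge e^5\in\K .
\end{equation}
Now $\K$ contains $e^{125}$ and $e^{135}+e^{234}$ but not $e^{234}$. So $c=0$,
and $V_2$ is $J$-invariant.

It follows that $e^{126}\in\K$, and hence $e^{145}\in\K$. Since also
$e^{124},e^{125}\in\K$, the form $\rho(e_3,e_6,\cdot)$ is a multiple of $e^1$,
as is $\rho(e_5,e_6,\cdot)$. Thus $\rho(Y,e_6,\cdot)=0$ for some non-zero
$Y\in\spn{e_3,e_5}$, and $Je_6\in\spn{e_3,e_5,e_6}$ by Lemma \ref{planes}(i).
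The vector $e_3$ is central and $[e_5,\g]=\R e_6$. Proposition \ref{central}
therefore shows that $\spn{e_6,Je_6}=\spn{e_3,e_6}$ and that
$\Omega=\iota_{e_6}\Psi$ is closed. So $\Omega$ is a closed $2$-form in
$e^1,e^2,e^4,e^5$. As $de^{25}=e^{124}$ and $de^{45}=e^{125}$, while the other
four monomials are closed,
\[
\Omega=p\,e^{12}+q\,e^{14}+r\,e^{15}+s\,e^{24}.
\]
From $\Omega\wedge\Omega=0$ we get $rs=0$, and then
$\Omega\wedge\overline\Omega=0$. This is impossible for a product of two
independent $(1,0)$-forms.

\subsection{Existence}\label{exist}
Suppose that $\g$ has a coframe $(f^j)$ with $df^1=df^2=0$ and
\begin{equation}\label{split}
dw\equiv f^1\wedge Aw+f^2\wedge Bw \pmod{f^{12}},\qquad
w\in W=\spn{f^3,f^4,f^5,f^6},
\end{equation}
where $A,B$ are endomorphisms of $W$. Put $\theta=f^1+if^2$ and $D=A+iB$. Then
$\theta\wedge dw=-if^{12}\wedge Dw$, so for $\eta,\zeta\in W\otimes\CC$ we have
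\begin{equation}\label{dPsi}
d(\theta\wedge\eta\wedge\zeta)
=if^{12}\wedge(D\eta\wedge\zeta+\eta\wedge D\zeta).
\end{equation}
It suffices to find $\eta,\zeta$ whose real and imaginary parts span $W$ and
which satisfy
\begin{equation}\label{goal}
D\eta\wedge\zeta=0,\qquad \eta\wedge D\zeta=c\,\re\eta\wedge\im\eta,\qquad
c\in\CC\setminus\{0\}.
\end{equation}
Indeed, $\Psi=c^{-1}\theta\wedge\eta\wedge\zeta$ then defines an
$\SL$-structure, and $d\Psi=if^{12}\wedge\re\eta\wedge\im\eta$. Hence $d\rho=0$,
and
\[
d\hat\rho=\bigl(\tfrac i2\theta\wedge\overline\theta\bigr)\wedge
\bigl(\tfrac i2\eta\wedge\overline\eta\bigr)
\]
is semi-positive and non-zero.

Table \ref{list} gives a coframe $(f^j)$ on each of the remaining $28$
algebras. Except on $\g_{11}$, it is a signed permutation of $(e^j)$. Modulo
$f^{12}$, the structure equations $(df^1,\dots,df^6)$ are of one of three
types.

\smallskip
\noindent\emph{Type I:} $(0,0,0,0,\sigma,\tau)$, where
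$\sigma,\tau\in\spn{f^{13},f^{14},f^{23},f^{24}}$ are not both zero.
Here $D$ is non-zero, kills $f^3$ and $f^4$, and takes values in their complex
span. Choose the sign in $\zeta=f^5\pm if^6$ so that $D\zeta\neq0$. Then choose
the sign in $\eta=f^3\pm if^4$ so that $\eta$ is not proportional to $D\zeta$.
We get $D\eta=0$, and $\eta\wedge D\zeta$ is a non-zero multiple of $f^{34}$.

\smallskip
\noindent\emph{Type II:} $(0,0,0,af^{13},f^{14},f^{15}+bf^{23})$, where
$a+b\neq0$. Take
\[
\eta=f^6+if^4,\qquad \zeta=D\eta=f^5+i(a+b)f^3 .
\]
Then $D\zeta=f^4$ and $\eta\wedge D\zeta=f^{6}\wedge f^4$.

\smallskip
\noindent\emph{Type III:} $(0,0,0,f^{13},f^{23},f^{14}+\varepsilon f^{25})$.
Doubling $f^2$ and $f^5$ divides $\varepsilon$ by $4$, so we may assume that
$\varepsilon\ne1$. Take
\[
\eta=f^4+if^5,\qquad \zeta=f^6+if^3 .
\]
Then $D\eta=0$, $D\zeta=f^4+i\varepsilon f^5$ and
$\eta\wedge D\zeta=i(\varepsilon-1)f^{45}$.

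\smallskip
In each case \eqref{goal} holds. This completes the proof of Theorem A. \qed

\section{Proof of Theorem B}\label{B}

\subsection{Non-existence}
Conti \cite{Conti} proved that $\g_k$ has no half-flat structure for
$k=1,2,3,5,17,18,19,20,23,26$. In view of Theorem A, it remains to exclude
$k=11,14,21,27$. We use the coframe of Table \ref{list} on $\g_{11}$ and
$\g_{21}$. On $\g_{14}$ we exchange $e^2$ with $e^3$ and $e^4$ with $e^5$,
obtaining $(0,0,0,e^{12},e^{13},e^{15}+e^{24})$. On $\g_{27}$ we rename as
$(e^j)$ the coframe $(f^j)$ of the table.

Let $(\omega,\rho)$ be a mean convex half-flat structure on one of these
algebras. In each case $e^{12}=de^4$, so $e^{12}\wedge\omega^2$ is exact and
hence zero. On the other hand, $e^1\wedge Je^1\wedge\omega^2\neq0$ because
$\omega$ is positive. We reach a contradiction by showing that $V_2$ is
$J$-invariant.

On $\g_{11}$ and $\g_{14}$ we have
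\[
e^{123}=-de^{34},\qquad e^{125}=de^{26},\qquad e^{135}+e^{234}=de^{36}.
\]
The forms $e^{124}$ and $e^{134}$ equal $de^{25}$ and $de^{35}$ on $\g_{11}$,
and $-de^{16}$ and $d(e^{26}-e^{45})$ on $\g_{14}$. Both parts of Lemma
\ref{common} apply, and \eqref{c} gives $c=0$ exactly as on $\g_{12}$.

The algebras $\g_{21}$ and $\g_{27}$ are
$(0,0,0,e^{12},\delta e^{13},e^{14}+e^{23})$ with $\delta=1$ and $\delta=0$.
Here
\begin{gather*}
e^{123}=-de^{34},\qquad e^{124}=de^{26},\qquad e^{134}=de^{36},\\
e^{125}=d(e^{45}+\delta e^{36}),\qquad e^{126}-e^{234}=de^{46}.
\end{gather*}
Lemma \ref{common}(i) gives $Je^1\in V_3$. If $e^{135}\notin\K$, then \eqref{c}
gives $c=0$. If $e^{135}\in\K$, then $\rho(e_4,e_6,\cdot)$ is a multiple of
$e^1$, because also $e^{123},e^{125}\in\K$. The same holds for
$\rho(e_5,e_6,\cdot)$, so $Je_6\in\spn{e_4,e_5,e_6}$. Since $e_5$ is central
and $[e_4,\g]=\R e_6$, Proposition \ref{central} shows that $\spn{e_5,e_6}$ is
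$J$-invariant. Thus $e^{234}\in\K$, and so $e^{126}\in\K$. Now every $e^{12j}$
lies in $\K$, that is, $e^{12}\wedge\rho=0$. By Lemma \ref{planes}(ii), $V_2$
is $J$-invariant.

\subsection{Existence}
We may ignore the normalization of $\omega$, which is achieved by a positive
rescaling.

For the twelve algebras starred in Table \ref{list}, no $df^j$ contains
$f^{12}$. Each $df^j$ lies in $\spn{f^1,f^2}\wedge\spn{f^3,\dots,f^{j-1}}$, so
$f^{3456}$ is closed. By \eqref{split}, so is every element of
$f^{12}\wedge\Lambda^2W$. With $\theta,\eta,\zeta$ as in Section \ref{exist},
the positive $(1,1)$-form
\[
\omega=\tfrac i2(\theta\wedge\overline\theta+\eta\wedge\overline\eta
+\zeta\wedge\overline\zeta)\in f^{12}+\Lambda^2W
\]
therefore satisfies $d\omega^2=0$.

Four algebras remain. The algebras $\g_6,\g_7,\g_8$ are
$(0,0,e^{12},e^{13},e^{23},e^{14}+\varepsilon e^{25})$ with
$\varepsilon=0,-1,1$. On them take
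\[
\Psi=(e^1+ie^5)\wedge(2e^2-ie^4)\wedge\bigl((2+\varepsilon+i)e^3-ie^6\bigr),
\qquad \omega=e^{15}-e^{24}-e^{36}.
\]
On $\g_{24}$ take
\[
\Psi=(e^1+ie^6)\wedge(e^2-ie^5)\wedge(e^3+ie^4),\qquad
\omega=e^{16}-e^{25}+e^{34}.
\]
In both cases $\omega$ is a positive combination of the forms
$\frac i2\xi\wedge\overline\xi$, where $\xi$ runs over the factors of $\Psi$.
Differentiating the three factors in turn gives, respectively,
\[
d\Psi=i(-e^{2346}+e^{1356}-e^{1245}),\qquad
d\Psi=i(-e^{2345}+e^{1346}-e^{1256}).
\]
Each right-hand side equals $\frac i2\omega^2$. So $\rho$ is closed,
$d\hat\rho=\frac12\omega^2$ is positive, and $\omega^2$ is closed. \qed

\smallskip
The last four examples are double half-flat structures, a class studied in
\cite{ChiossiSwann}. On $\g_6$ and $\g_{24}$ the form $\omega$ agrees up to
sign with the one in \cite[Table 2]{FS}.

\section*{Appendix}

The second column of Table \ref{list} lists $(de^1,\dots,de^6)$, with $ij$
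standing for $e^{ij}$. The third gives the coframe $(f^j)$ of Section
\ref{exist}, with $j$ standing for $e^j$. For instance, $(1,-3,2,4,5,6)$ means
$f^2=-e^3$, $f^3=e^2$ and $f^j=e^j$ otherwise. The fourth lists
$(df^1,\dots,df^6)$, with $ij$ standing for $f^{ij}$. Blank entries mean that
the coframe is unchanged. A star indicates that $f^{12}$ does not occur, and a
dash marks the exceptions in Theorem A.

\begin{table}[H]
\caption{Nilpotent Lie algebras of dimension $6$ and their types}\label{list}
\centering\small
\renewcommand\arraystretch{1.12}
$\begin{array}{|c|l|l|l|l|}
\hline
k & \g_k & (f^j) & (df^j) & \text{Type}\\ \hline
1 & (0,0,12,13,14+23,34-25) & & & \text{--}\\
2 & (0,0,12,13,14,34-25) & & & \text{--}\\
3 & (0,0,12,13,14,15) & & & \mathrm{II}\\
4 & (0,0,12,13,14+23,15+24) & & & \text{--}\\
5 & (0,0,12,13,14,15+23) & & & \mathrm{II}\\
6 & (0,0,12,13,23,14) & & & \mathrm{III}\\
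7 & (0,0,12,13,23,14-25) & & & \mathrm{III}\\
8 & (0,0,12,13,23,14+25) & & & \mathrm{III}\\ \hline
9 & (0,0,0,12,14-23,15+34) & & & \text{--}\\
10 & (0,0,0,12,14,15+23) & (1,-3,2,4,5,6) & (0,0,0,13,14,15+23) & \mathrm{II}^*\\
11 & (0,0,0,12,14,15+23+24) & (1,2,3+4,4,5,6) & (0,0,12,12,14,15+23) & \mathrm{II}\\
12 & (0,0,0,12,14,15+24) & & & \text{--}\\
13 & (0,0,0,12,14,15) & (1,-3,2,4,5,6) & (0,0,0,13,14,15) & \mathrm{II}^*\\
14 & (0,0,0,12,13,14+35) & (1,3,5,2,4,6) & (0,0,12,0,14,15+23) & \mathrm{II}\\
15 & (0,0,0,12,23,14+35) & (1,-3,2,4,5,6) & (0,0,0,13,23,14-25) & \mathrm{III}^*\\
16 & (0,0,0,12,23,14-35) & (1,-3,2,4,5,6) & (0,0,0,13,23,14+25) & \mathrm{III}^*\\
17 & (0,0,0,12,14,24) & & & \mathrm{I}\\
18 & (0,0,0,12,13-24,14+23) & & & \mathrm{I}\\
19 & (0,0,0,12,14,13-24) & & & \mathrm{I}\\
20 & (0,0,0,12,13+14,24) & & & \mathrm{I}\\
21 & (0,0,0,12,13,14+23) & & & \mathrm{I}\\
22 & (0,0,0,12,13,24) & (2,3,-1,4,5,6) & (0,0,0,13,23,14) & \mathrm{III}^*\\
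23 & (0,0,0,12,13,14) & & & \mathrm{I}\\
24 & (0,0,0,12,13,23) & & & \mathrm{I}\\ \hline
25 & (0,0,0,0,12,15+34) & (1,3,4,2,5,6) & (0,0,0,0,14,15+23) & \mathrm{II}^*\\
26 & (0,0,0,0,12,15) & (1,2,3,5,4,6) & (0,0,0,12,0,14) & \mathrm{I}\\
27 & (0,0,0,0,12,14+25) & (2,-1,-4,5,3,6) & (0,0,0,12,0,14+23) & \mathrm{I}\\
28 & (0,0,0,0,13-24,14+23) & & & \mathrm{I}^*\\
29 & (0,0,0,0,12,14+23) & (1,-3,2,4,5,6) & (0,0,0,0,13,14+23) & \mathrm{I}^*\\
30 & (0,0,0,0,12,34) & (1,-3,2,4,5,6) & (0,0,0,0,13,-24) & \mathrm{I}^*\\
31 & (0,0,0,0,12,13) & (1,4,2,3,5,6) & (0,0,0,0,13,14) & \mathrm{I}^*\\ \hline
32 & (0,0,0,0,0,12+34) & (1,-3,2,4,5,6) & (0,0,0,0,0,13-24) & \mathrm{I}^*\\
33 & (0,0,0,0,0,12) & (1,-3,2,4,5,6) & (0,0,0,0,0,13) & \mathrm{I}^*\\ \hline
34 & (0,0,0,0,0,0) & & & \text{--}\\ \hline
\end{array}$
\end{table}

\end{document}
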